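# Van der Waerden and Schrijver bounds for non-bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every simple $r$-graph on $n$ vertices has $((1+o(1))\,r/e)^{n/2}$ perfect matchings as $r\to\infty$, uniformly in $n$, and that every edge lies in that many. For fixed $r$, we prove that $r$-graphs with few short cycles have $\big((r-1)^{r-1}/r^{r-2}\big)^{n/2+o(n)}$ perfect matchings, again through every edge. Thus the bipartite bounds of van der Waerden and Schrijver hold asymptotically in these classes, with no expansion or density assumption. Both results follow from a Bethe inequality for entropy that is valid at every point of Edmonds' perfect matching polytope.

## 1. Introduction

Graphs are finite and loopless, and $n$ is the number of vertices. Parallel edges are allowed unless the graph is called simple; two parallel edges form a cycle of length 2. Logarithms are natural, and constants in $O(\cdot)$ are absolute. Let $\operatorname{pm}(G)$ be the number of perfect matchings of $G$, and $\operatorname{pm}(G,f)$ the number containing the edge $f$.

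For $r\ge3$, an *$r$-graph* is a connected $r$-regular graph in which at least $r$ edges leave every vertex set of odd size. Connected $r$-regular bipartite graphs are $r$-graphs, and the 3-graphs are the connected bridgeless cubic graphs.

Narayana, Mattiolo, Gohokar and Kothari [15] study *solitary* edges of $r$-graphs, those with $\operatorname{pm}(G,f)=1$. They show that $\operatorname{pm}(G,f)\ge2$ for every edge of a simple 3-edge-connected $r$-graph with $r\ge4$. Solitary edges arose as a tool for the Lovász–Plummer problem [14, Conjecture 8.1.8], which concerns how many perfect matchings a regular graph must have. This paper addresses that problem.

### Previous results

For bipartite graphs the answer is known. The van der Waerden conjecture, proved by Egorychev and Falikman, gives $\operatorname{pm}(G)\ge(r/e)^{n/2}$. Schrijver [17] improved this to
$$\operatorname{pm}(G)\ge s_r^{n/2},\qquad s_r=\frac{(r-1)^{r-1}}{r^{r-2}}.$$
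Abért, Csikvári, Frenkel and Kun [2] showed that bipartite $r$-regular graphs with few short cycles attain this exponential rate.

For non-bipartite graphs, the best results I know of are the following.

* Esperet, Kardoš, King, Král' and Norine [11] proved $\operatorname{pm}(G)\ge 2^{n/3656}$ for 3-graphs. Abdi, Cornuéjols, Dadush and Dalirrooyfard [1] gave exponential bounds for $r$-graphs with $r\ge4$.
* Cuckler and Kahn [4] obtained the base $(1+o(1))r/e$ for simple graphs with $r\ge n/2$.
* Ebrahimnejad, Nagda and Oveis Gharan [7] proved $\operatorname{pm}(G)\ge (r/e)^{n/2}\big(\lambda/(2e^3r^6)\big)^{\lambda n/2}$ when all nontrivial normalized eigenvalues have modulus at most $\lambda\le 1/11$. They describe it as a mystery whether the van der Waerden bound extends to non-bipartite graphs.
* OpenAI [16] recently proved $\operatorname{pm}(G)\ge r^{n/2}(1-1/r)^{(n-2)(r-1)}$ for all $r$-graphs. The base of this bound is asymptotic to $r/e^2$, and is less than 1 for $r=3$.

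### New results

For $d\ge3$ put $\varepsilon_d=(\log\log d)^2/\log d$.

**Theorem 1.** There is an absolute constant $C$ such that, for every simple $r$-graph $G$ and every edge $f$,
$$(r/e)^{n/2}e^{-C\varepsilon_r n}\le \operatorname{pm}(G,f)\le\operatorname{pm}(G)\le (r/e)^{n/2}e^{C\varepsilon_r n}.$$

The lower bound is new. The upper bound follows from the Kahn–Lovász theorem [3].

**Theorem 2.**

(a) Every $r$-graph of girth $g$ satisfies
$$\log\operatorname{pm}(G)=\frac n2\log s_r+O\Big(\frac{n\log g}{g}\Big).$$

(b) Fix $r\ge3$, and consider a sequence of $r$-graphs in which, for each fixed $\ell$, the number of $\ell$-cycles is $o(n)$. Then both $\operatorname{pm}(G)$ and $\min_f\operatorname{pm}(G,f)$ equal $s_r^{n/2+o(n)}$.

For example, bridgeless cubic graphs of growing girth have $(4/3)^{n/2+o(n)}$ perfect matchings.

The underlying inequality does not require regularity. Let $P=P(G)$ be the convex hull of the incidence vectors $\mathbf 1_M$ of the perfect matchings of $G=(V,E)$. For $x\in P$, let $H(x)$ be the maximum entropy of a random perfect matching $M$ with $\mathbb E\mathbf 1_M=x$. Define
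$$F(x)=-\sum_f x_f\log x_f,\qquad B(x)=-\sum_f(1-x_f)\log(1-x_f),\qquad \beta=F-B.$$
The function $\beta$ is the *Bethe entropy*. For bipartite graphs, $H\ge\beta$ by work of Schrijver and Gurvits [12, 17]. For general graphs this fails, and the main theorem of [16] is $H\ge F-(2-4/n)B$. We show that a substantial failure requires short cycles of substantial weight. Write $x(J)=\sum_{f\in J}x_f$.

**Theorem 3.** There is an absolute constant $C$ with the following property. Let $x\in P(G)$, let $R\ge2$ be an integer, and let $J\subseteq E$. Let $\mathcal C$ be the set of cycles of length at most $2R$ with no edge in $J$. Then
$$H(x)\ge\beta(x)-C\log R\,\Big(\frac nR+x(J)+\sum_{Q\in\mathcal C}\prod_{f\in Q}(2R^2x_f)\Big).\tag{1}$$
If $\mathcal C$ is empty, then also
$$H(x)\le\beta(x)+C\log R\,\Big(\frac nR+x(J)\Big).\tag{2}$$

By the Gibbs variational formula, every graph of girth $g$ with a perfect matching therefore satisfies, for all positive edge weights $w$,
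$$\log\sum_M\prod_{f\in M}w_f=\max_{x\in P}\Big(\beta(x)+\sum_f x_f\log w_f\Big)+O\Big(\frac{n\log g}{g}\Big).$$
The bipartite case, with the optimal error term, is due to Gurvits [12] and Dong and Jain [6].

Theorem 3 also gives an asymptotic van der Waerden inequality for hafnians.

**Corollary 4.** Let $G$ be simple, and let $x\in P(G)$ satisfy $\sum_f x_f^2\le n/d$, where $d\ge3$. Then
$$H(x)\ge F(x)-\frac n2-O(\varepsilon_dn),\qquad \sum_M\prod_{f\in M}x_f\ge e^{-n/2-O(\varepsilon_dn)}.$$

### Method

From [16] we take the idea of examining an extremum of an entropy deficit and tracing its second-order condition against the covariance matrix. This relates $H-\beta$ to the number of independent tight odd cuts. The extremum may occur on any face of $P$, however, and even complete graphs have faces with linearly many such cuts.

We add three ingredients:

1. a bound on the number of independent tight cuts in terms of short cycles and small coordinates (Section 3);
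2. penalty functions that control those cycles and coordinates at the extremum (Sections 4 and 5);
3. a way to force any edge of a simple $r$-graph while changing the other marginals very little (Section 6).

## 2. Preliminaries

Write $\delta(S)$ for the set of edges leaving $S\subseteq V$, and $\chi_S$ for its incidence vector. Edmonds' theorem [8] states that
$$P=\{x\ge0:\ x(\delta(v))=1\text{ for all }v,\ \ x(\delta(S))\ge1\text{ whenever }|S|\text{ is odd}\}.$$
In particular, the constant vector $1/r$ belongs to $P$ for an $r$-graph. Since $-(1-t)\log(1-t)\le t$, we have $0\le B\le n/2$ on $P$. At the vertices of $P$ we have $H=\beta=0$.

Fix $y\in P$. An odd set $S$ is *tight* if $y(\delta(S))=1$. Let $T_y$ be the direction space of the minimal face containing $y$. Let $E_y=\{f:0<y_f<1\}$. Let $G_y$ be the graph formed by these edges and their ends, and let $n_y$ be its order. Then $T_y\subseteq\mathbb R^{E_y}$ and $y(E_y)=n_y/2$. Also, $n_y>0$ unless $y$ is a vertex of $P$.

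We use two standard facts. A family of sets is *laminar* if any two members are disjoint or nested.

**Fact A** (uncrossing; see [9] and [18, Lemma 2.2]). There is a laminar family $\mathcal F$ of tight sets, each of size at least 3, such that
$$T_y=\{h:\ \operatorname{supp}h\subseteq\operatorname{supp}y,\ \ h(\delta(v))=0\ (v\in V),\ \ h(\delta(S))=0\ (S\in\mathcal F)\}.$$

Together with the singletons, such a family has fewer than $2n$ members. Hence
$$\dim T_y\ge|E_y|-2n.\tag{3}$$

**Fact B** (exponential families; see [20, Chapter 3] and [16]). The function $H$ is continuous on $P$ and smooth on the relative interior of every face. Let $K$ be the covariance matrix of $\mathbf 1_M$, on the coordinates $E_y$, under the maximum entropy law with mean $y$. Then $K$ has range $T_y$, and
$$D^2H(y)[h,h]=-h^{\mathsf T}K^+h\qquad(h\in T_y),$$
where $K^+$ is the pseudoinverse.

Indeed, on each face $-H$ is the Legendre transform of the log-partition function of the matchings in that face, whose Hessian is the covariance. For continuity, $H$ is upper semicontinuous by compactness, and a concave function on a polytope is lower semicontinuous.

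### A second-order operator

Suppose that $\Phi$ is continuous on $P$ and $C^2$ on the relative interior of each face. Define
$$\mathcal L\Phi(y)=\mathbb E\,D^2\Phi(y)[\mathbf 1_M-y,\mathbf 1_M-y],$$
where $M$ has the maximum entropy law with mean $y$. All these directions lie in $T_y$. Thus $\mathcal L\Phi\ge0$ at a minimum of $\Phi$, and $\mathcal L\Phi\le0$ at a maximum.

By Fact B, $\mathcal LH(y)=-\dim T_y$. If $I\subseteq\delta(v)$, then $|M\cap I|$ is a Bernoulli variable with mean $Y=y(I)$. Therefore
$$\mathcal L\big[\varphi(y(I))\big]=Y(1-Y)\varphi''(Y)\qquad(0<Y<1).\tag{4}$$
The left side is zero when $Y\in\{0,1\}$, because $y(I)$ is then constant on the face. In particular, $\mathcal LF=-|E_y|+n_y/2$ and $\mathcal LB=-n_y/2$. We obtain
$$\mathcal L(H-\beta)(y)=k(y),\qquad\text{where }\ k(y):=|E_y|-n_y-\dim T_y.\tag{5}$$

We also need a function that pays for an exceptional set of edges. For $I\subseteq E$, put $Y_v=y(I\cap\delta(v))$ and
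$$\Psi_I(y)=-\sum_vY_v\log Y_v-2\sum_{f\in I}(1-y_f)\log(1-y_f).$$
Let $u_I(y)$ be the number of vertices incident with $I\cap E_y$. By (4), each such vertex contributes $-(1-Y_v)$ to $\mathcal L\Psi_I$ through the first sum and $-Y_v$ through the second. Other vertices contribute nothing. Using also $-Y\log Y\le Y\log R+1/R$, we get
$$\mathcal L\Psi_I=-u_I,\qquad 0\le\Psi_I(y)\le\frac nR+2(1+\log R)\,y(I).\tag{6}$$

## 3. Counting independent tight cuts

In Sections 3–5, fix an integer $R\ge2$ and call a cycle *short* if its length is at most $2R$. Set
$$\kappa=R^{-6},\qquad s=R^7,\qquad \rho=\frac2R+s^{1/R}-1=O\Big(\frac{\log R}{R}\Big).$$
The *cycle rank* of a graph is its number of edges, minus its number of vertices, plus its number of components. The first lemma is the standard ball-growing bound.

**Lemma 5.** A graph on $m\le s$ vertices with no short cycle has cycle rank at most $(s^{1/R}-1)m$.

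*Proof.* Let $X_i$ be the ball of radius $i$ about some vertex. Since $|X_0|=1$ and $|X_R|\le s$, some $i<R$ satisfies $|X_{i+1}|\le s^{1/R}|X_i|$. As there is no short cycle, the edges with an end in $X_i$ form a tree on $X_{i+1}$. They therefore number at most $s^{1/R}|X_i|-1$.

Delete $X_i$ and repeat. If the original graph has $c$ components, at least $c$ balls are deleted. So it has at most $s^{1/R}m-c$ edges. ∎

**Lemma 6.** Let $y\in P$. Suppose that $N\subseteq E_y$ meets every short cycle of $G_y$ and contains every edge with $0<y_f<\kappa$. Let $U$ be the set of ends of edges in $N$. Then
$$k(y)\le2|U|+\rho n_y.$$

*Proof.* Fixing the integral coordinates of $y$ gives a face of $P$ that is the product of the perfect matching polytopes of the components of $G_y$. Both sides of the inequality are additive over these components. We may thus assume that $G=G_y$ and that $G$ is connected.

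From the family in Fact A, choose a subfamily $\mathcal F$ whose cut vectors form a basis modulo the span of the vectors $\chi_{\{v\}}$. Then $k(y)\le|\mathcal F|$.

For $S\in\mathcal F$, partition $S$ into *parts*: the maximal members of $\mathcal F$ properly contained in $S$, and the remaining singletons. Every part is tight, and the number of parts is odd. Let $G_S$ be obtained from $G[S]$ by shrinking each part to a vertex and deleting loops.

**Step 1: $G_S$ is connected and contains a cycle.** Some component of $G_S$ corresponds to an odd set $S_1\subseteq S$. We have $\delta(S_1)\subseteq\delta(S)$ and $y(\delta(S_1))\ge1=y(\delta(S))$. All coordinates of $y$ are positive, so the two cuts are equal. No edge then leaves $S\setminus S_1$, and the connectivity of $G$ gives $S_1=S$.

Suppose that $G_S$ is bipartite, with classes of parts $\mathcal A$ and $\mathcal B$, where $|\mathcal A|>|\mathcal B|$. The vector
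$$z=\sum_{X\in\mathcal A}\chi_X-\sum_{X\in\mathcal B}\chi_X$$
has entries $\pm1$ on $\delta(S)$ and vanishes elsewhere. Moreover, $z\cdot y=|\mathcal A|-|\mathcal B|\ge1=\chi_S\cdot y$. Hence $z=\chi_S$, contradicting the independence of $\mathcal F$. So $G_S$ contains a cycle.

**Step 2: a subgraph with cycle rank $|\mathcal F|$.** In each $G_S$, choose a spanning tree and one further edge $f_S$. The graphs $G_S$ have disjoint edge sets. By induction up the laminar family, the union of the chosen trees is a forest in $G$ that induces a spanning tree on every $S\in\mathcal F$. Adding the edges $f_S$ gives a graph $\Gamma$ of cycle rank $|\mathcal F|$.

The forest has at most $|U|$ edges in $N$, since these form a forest on $U$. If $f_S\in N$, then $U$ meets at least two parts of $S$. For such $S$, the sets $S\cap U$ are therefore distinct, have size at least 2, and form a laminar family. There are at most $|U|$ of them. So $\Gamma$ has at most $2|U|$ edges in $N$.

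**Step 3: confining the cycles to small sets.** Process the members of $\mathcal F$ in order of increasing size. Let $S^\circ$ be $S$ minus the union of its marked proper subsets, and mark $S$ if $|S^\circ|>s$. The sets $S^\circ$ with $S$ marked are disjoint, so at most $n/s$ sets are marked.

Obtain $\Gamma'$ from $\Gamma$ by deleting $N$ and, for every marked $S$, the edge $f_S$ and the cut $\delta(S)$. A tight cut has at most $1/\kappa$ edges outside $N$. The number of deleted edges is thus at most
$$2|U|+(1+1/\kappa)\,n/s\le2|U|+2n/R.\tag{7}$$

Let $Q$ be a cycle of $\Gamma'$. Each edge of $\Gamma$ lies inside a maximal member of $\mathcal F$, so some member contains $Q$. Let $S$ be the smallest one. The edges of $Q$ in $G_S$ form a nonempty subgraph with even degrees, so they include $f_S$. Hence $S$ is unmarked. The cycle $Q$ crosses no marked cut and lies in no smaller member of $\mathcal F$, so it lies in $S^\circ$.

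The sets $S^\circ$ with $S$ unmarked form a laminar family. Indeed, let $S'\subsetneq S$ be unmarked. If a marked set lies between them, then $(S')^\circ$ and $S^\circ$ are disjoint. Otherwise $(S')^\circ\subseteq S^\circ$.

The maximal sets of this family are disjoint and have size at most $s$, and every cycle of $\Gamma'$ lies in one of them. Since $\Gamma'$ has no short cycle, Lemma 5 bounds its cycle rank by $(s^{1/R}-1)n$. Deleting an edge lowers the cycle rank by at most one, so (7) gives $|\mathcal F|\le2|U|+\rho n$. ∎

## 4. A maximum principle

We first prove a lower bound in which small coordinates must be paid for.

**Proposition 7.** There is an absolute constant $C_1$ with the following property. Let $x\in P$. Suppose that $I\subseteq E$ meets every short cycle in the support of $x$ and contains every edge with $0<x_f<R^{-2}$. Then
$$H(x)\ge\beta(x)-C_1\log R\,\big(n/R+x(I)\big).$$

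*Proof.* Delete the edges outside the support of $x$. This changes neither $H(x)$ nor $\beta(x)$, and now $|E\setminus I|\le R^2n/2$. Define the nonnegative function
$$\Psi(y)=2\Psi_I(y)+32\sum_{f\notin I}\sqrt{\kappa y_f}+3\rho B(y).$$

Suppose that $y$ is not a vertex of $P$. Let $\ell$ be the number of edges $f\notin I$ with $0<y_f<\kappa$. Apply Lemma 6 with $N$ consisting of these edges and $I\cap E_y$. This gives
$$k(y)\le2u_I(y)+4\ell+\rho n_y.$$
For $f\in E_y$, formula (4) gives
$$\mathcal L\sqrt{\kappa y_f}=-\tfrac14(1-y_f)\sqrt{\kappa/y_f}.$$
This is negative, and is at most $-1/8$ if $y_f<\kappa$. Together with (6), it yields
$$\mathcal L\Psi(y)\le-2u_I(y)-4\ell-\tfrac32\rho n_y.$$
By (5), $\mathcal L(H-\beta+\Psi)(y)<0$.

The minimum of $H-\beta+\Psi$ is therefore attained at a vertex of $P$, where its value is nonnegative. Hence
$$\beta(x)-H(x)\le\Psi(x)\le\frac{2n}R+4(1+\log R)\,x(I)+\frac{16n}R+\frac32\rho n,$$
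which proves the proposition. ∎

**Proof of (2).** Suppose that $J$ meets every short cycle, and that $y$ is not a vertex of $P$. Let $c$ be the number of components of $G_y$. The degree equations of $G_y$ have rank at least $n_y-c$, so $k(y)\ge-c$.

Each component of $G_y$ has minimum degree at least 2 and thus contains a cycle. It therefore contains an edge of $J$ or has more than $2R$ vertices. Hence $c\le u_J(y)+n_y/(2R+1)$, and
$$\mathcal L\big(H-\beta-\Psi_J-B/R\big)(y)=k(y)+u_J(y)+\frac{n_y}{2R}>0.$$
The maximum of this function is attained at a vertex of $P$, so it is at most zero. Now (2) follows from (6). ∎

## 5. Proof of the lower bound in Theorem 3

Proposition 7 gives little when all coordinates of $x$ are small, which is the situation in Theorem 1. We will apply it at a different point, the minimizer of a penalized deficit.

Define
$$\gamma(t)=\frac{2R^2t}{1+Rt},\qquad q(t)=\frac{8t}{R(1+R^2t)}.$$
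These functions have the following properties on $[0,1]$:

* $0\le\gamma(t)\le2R^2t$, and $\gamma(t)\ge1$ for $t\ge R^{-2}$;
* $0\le q(t)\le8t/R$ and $q''(t)<0$, with $q''(t)\le-2R$ for $t\le R^{-2}$;
* $(\log\gamma)'(t)=1/(t+Rt^2)$ for $t>0$, and so
$$(\log\gamma)''(t)=-(1+2Rt)\,\big((\log\gamma)'(t)\big)^2.\tag{8}$$

Put $\Lambda=C_1\log R$ and
$$W(y)=y(J)+\sum_{Q\in\mathcal C}\prod_{f\in Q}\gamma(y_f),\qquad \Phi(y)=H(y)-\beta(y)+\sum_fq(y_f)+\Lambda W(y).$$
Let $y$ minimize $\Phi$ on $P$, and let $L=\{f:0<y_f<R^{-2}\}$.

**Lemma 8.** $y(L)\le2n/R$.

*Proof.* We may assume that $E_y$ is nonempty. All vectors and matrices below are indexed by $E_y$.

A cycle not contained in $E_y$ has an edge with $y_f=0$, because an edge adjacent to one of weight 1 has weight 0. Its term in $W$ therefore vanishes on the minimal face of $y$.

Put $\lambda_f=(\log\gamma)'(y_f)$, and define a positive semidefinite matrix $Z$ by
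$$h^{\mathsf T}Zh=\Lambda\sum_{Q\in\mathcal C,\ Q\subseteq E_y}\Big(\prod_{f\in Q}\gamma(y_f)\Big)\Big(\sum_{f\in Q}\lambda_fh_f\Big)^2.$$
By (8), for $h\in T_y$,
$$\Lambda\,D^2W(y)[h,h]=h^{\mathsf T}Zh-\sum_f(1+2Ry_f)Z_{ff}h_f^2.$$

Let $\Omega=\operatorname{diag}(1/y_f)$, the Hessian of $-F$. Since $y$ is a minimum and $B$ is concave, every $h\in T_y$ satisfies
$$h^{\mathsf T}K^+h\le h^{\mathsf T}\Omega h+h^{\mathsf T}Zh+\sum_f\big(q''(y_f)-(1+2Ry_f)Z_{ff}\big)h_f^2.\tag{9}$$
As $h$ is in the range of $K$, expanding $(K^+h-\Omega h)^{\mathsf T}K(K^+h-\Omega h)\ge0$ gives
$$h^{\mathsf T}K^+h\ge2h^{\mathsf T}\Omega h-h^{\mathsf T}\Omega K\Omega h.\tag{10}$$

Set
$$A=\Omega K\Omega+Z,\qquad w_f=\frac1{y_f}-q''(y_f)+(1+2Ry_f)Z_{ff}>0.$$
By (9) and (10), $h^{\mathsf T}Ah\ge\sum_fw_fh_f^2$ on $T_y$. The positive semidefinite matrix with entries $A_{ff'}/\sqrt{w_fw_{f'}}$ therefore has at least $\dim T_y$ eigenvalues that are at least 1. Taking its trace, we get
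$$\dim T_y\le\sum_{f\in E_y}\frac{A_{ff}}{w_f}.\tag{11}$$

Since $K_{ff}=y_f(1-y_f)$, we have $A_{ff}\le1/y_f+Z_{ff}\le w_f$ for every $f$. For $f\in L$, the bound on $q''$ gives
$$w_f\ge(1+2Ry_f)(1/y_f+Z_{ff}).$$
For these edges $2Ry_f\le1$, and hence
$$\frac{A_{ff}}{w_f}\le\frac1{1+2Ry_f}\le1-Ry_f.$$
Now (3) and (11) give $|E_y|-2n\le|E_y|-R\,y(L)$. ∎

**Proof of (1).** Let $I$ consist of $J$, of $L$, and of one edge from each cycle in $\mathcal C$ all of whose edges have $y_f\ge R^{-2}$. Each such cycle contributes at least 1 to $W(y)$. By Lemma 8,
$$y(I)\le2n/R+W(y).$$
Proposition 7 applies to $y$ and $I$, and gives
$$H(y)-\beta(y)\ge-\Lambda\big(3n/R+W(y)\big).$$
Hence $\Phi(x)\ge\Phi(y)\ge-3\Lambda n/R$ for every $x\in P$. Finally, $\sum_fq(x_f)\le4n/R$ and $\gamma(x_f)\le2R^2x_f$. This proves (1) and completes the proof of Theorem 3. ∎

## 6. Simple $r$-graphs

**Proof of Corollary 4.** Let $X$ be the adjacency matrix of $G$ weighted by $x$. It is symmetric and stochastic, so its eigenvalues lie in $[-1,1]$. Since $G$ is simple, $\operatorname{tr}X^2=2\sum_fx_f^2\le2n/d$. Thus, for each $\ell\ge3$,
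$$\sum_{\ell\text{-cycles }Q}\ \prod_{f\in Q}x_f\le\frac{\operatorname{tr}X^\ell}{2\ell}\le\frac{\operatorname{tr}X^2}{2\ell}\le\frac nd.$$
With $J=\emptyset$, the cycle sum in (1) is at most $2R(2R^2)^{2R}\,n/d$.

For large $d$, take $R=\lfloor\log d/(10\log\log d)\rfloor$. The cycle sum is then at most $n/\sqrt d$, so the error in (1) is $O(\varepsilon_dn)$. For bounded $d$, take $R=2$. The first assertion follows because $B\le n/2$. The second follows from the first by Jensen's inequality, which gives $\log\sum_M\prod_{f\in M}x_f\ge H(x)-F(x)$. ∎

Taking $x\equiv1/r$ already gives the lower bound on $\operatorname{pm}(G)$ in Theorem 1. To count the matchings through a given edge, we need a nearby point of $P$ at which that edge has weight 1.

**Lemma 9.** Let $G$ be a simple $r$-graph, let $x\equiv1/r$, and let $f_0$ be an edge. There is $z\in P$ with $z_{f_0}=1$ and $\|z-x\|_1=O(n/r)$.

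*Proof.* For $y\in P$, put $\Delta(y)=\|y-x\|_1+n/r$, so that $\Delta(y)\ge1$. We prove the following.

> **Claim.** If $0<y_{f_0}<1$, there is $h\in T_y$ with $h_{f_0}=1$ and $\|h\|_1\le741\,\Delta(y)$.

Assume the claim, and let $z$ minimize $\Delta(y)\exp(-742\,y_{f_0})$ over $\{y\in P:y_{f_0}\ge1/r\}$. If $z_{f_0}<1$, then moving to $z+th$ for small $t>0$ multiplies this function by at most $(1+741t)e^{-742t}<1$. So $z_{f_0}=1$, and comparison with $x$ gives $\Delta(z)\le e^{742}\,n/r$.

To prove the claim, write $\Delta=\Delta(y)$ and take $\mathcal F$ from Fact A. Put $d_v=\sum_{f\in\delta(v)}|y_f-x_f|$.

**Step 1: $|\mathcal F|\le16\Delta$.** View $\mathcal F$ as a forest under inclusion, with $\ell$ minimal members. Partition it into at most $2\ell$ chains, in each of which every set is the only child of the next.

From each chain $S_0\subset S_1\subset\cdots$, take the differences $S_2\setminus S_0,\ S_4\setminus S_2,\dots$. If there are $p$ differences in total, then $|\mathcal F|\le2p+4\ell$.

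The differences and the minimal members are pairwise disjoint. A minimal member has at least 3 vertices and cut weight 1. A difference has at least 4 vertices and cut weight at most 2. Let $X$ be any of these sets. If $|X|\le r/4$, then simplicity gives
$$y(\delta(X))\ge\tfrac34|X|-\sum_{v\in X}d_v,$$
and so $\sum_{v\in X}d_v\ge1$. In every case, therefore, $\sum_{v\in X}(d_v+4/r)\ge1$. Summing over the sets gives
$$p+\ell\le2\|y-x\|_1+4n/r\le4\Delta.$$

**Step 2: grouping the vertices.** Call an edge $f$ *free* if $y_f>0$, $f\ne f_0$, and $f$ lies in no cut $\delta(S)$ with $S\in\mathcal F$. The non-free edges have total $y$-weight at most $|\mathcal F|+1\le17\Delta$.

Call a vertex *poor* if it is incident with fewer than $r/2$ free edges. At a poor vertex $v$, the non-free edges have $x$-weight greater than $1/2$, and hence $y$-weight greater than $1/2-d_v$. So there are at most $2(34\Delta+2\Delta)=72\Delta$ poor vertices.

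Choose a maximal set of non-poor vertices whose neighbourhoods along free edges are pairwise disjoint. It has at most $2n/r\le2\Delta$ members. Assign each non-poor vertex to a member with which it shares such a neighbour, and put each poor vertex in a class of its own. This partitions $V$ into at most $74\Delta$ classes. Any two vertices in one class are joined by a walk of free edges of length 0 or 4.

**Step 3: shortening an alternating cycle.** The minimal face of $y$ contains perfect matchings $M$ and $M'$ with $f_0\in M\setminus M'$. Let $Q=v_0v_1\dots v_tv_0$ be the cycle of $M\triangle M'$ through $f_0=v_tv_0$. Give its edges alternating signs, with $f_0$ positive. Each of $M$ and $M'$ crosses a tight cut exactly once. So $Q$ meets each tight cut either in no edges or in two edges of opposite signs.

Start with $i=0$. Let $j\in[i,t]$ be the largest index such that $j\equiv i\pmod2$ and $v_j$ is in the class of $v_i$. Replace the subpath $v_i\dots v_j$ by a free walk of length 0 or 4 with the same ends. If $j<t$, keep the edge $v_jv_{j+1}$ and repeat from $i=j+1$. Finally, close the walk with $f_0$.

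Each pair consisting of a class and a parity starts at most one stage. The result is therefore a closed walk of even length at most $5\cdot148\Delta+1\le741\Delta$. Let $h$ be its alternating signed incidence vector, with $h_{f_0}=1$. The retained edges keep their signs, $h$ is supported on $\operatorname{supp}y$, and $h(\delta(v))=0$ for all $v$.

Let $S\in\mathcal F$. Free walks avoid $\delta(S)$. Thus every replaced subpath has both ends on the same side of $S$, and contains either no edge of $Q\cap\delta(S)$ or both. Hence $h(\delta(S))=0$. By Fact A, $h\in T_y$. ∎

**Proof of Theorem 1.** The Kahn–Lovász theorem [3] states that $\operatorname{pm}(G)\le\prod_v(\deg(v)!)^{1/(2\deg v)}$ for simple graphs. Here this equals $(r/e)^{n/2}e^{O(n\log r/r)}$, which gives the upper bound.

For the lower bound we may assume that $r$ is large, since $\operatorname{pm}(G,f_0)\ge1$ for every edge $f_0$. Take $z$ from Lemma 9. Then
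$$\sum_fz_f^2\le\frac n{2r}+\|z-x\|_1=O(n/r).$$
The function $t\log(rt)$ is nonpositive on $[0,1/r]$. By convexity, it is at most $\frac32(t-1/r)\log r$ on $[1/r,1]$. Hence
$$F(z)=\frac n2\log r-\sum_fz_f\log(rz_f)\ge\frac n2\log r-O\Big(\frac{n\log r}r\Big).$$
Every law with mean $z$ is supported on matchings containing $f_0$. Applying Corollary 4 with $d$ a constant multiple of $r$, we obtain
$$\log\operatorname{pm}(G,f_0)\ge H(z)\ge\frac n2\log\frac re-O(\varepsilon_rn).\qquad∎$$

## 7. $r$-graphs with few short cycles

For a probability vector $a\in\mathbb R^r$, let
$$\sigma(a)=\sum_i\big(-a_i\log a_i+(1-a_i)\log(1-a_i)\big).$$
Vontobel [19, Theorem 20] proved that $\sigma$ is concave on the simplex. By symmetry, its maximum is attained at the uniform vector $u$, where $\sigma(u)=\log s_r$.

In an $r$-graph, $\beta(y)=\frac12\sum_v\sigma(y|_{\delta(v)})$ and the constant vector $1/r$ lies in $P$. Therefore
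$$\max_P\beta=\frac n2\log s_r,\qquad\text{while}\qquad\max_PH=\log\operatorname{pm}(G).\tag{12}$$

**Proof of Theorem 2.** For (a), combine (12) with Theorem 3. Take $R=\lfloor(g-1)/2\rfloor$ and $J=\emptyset$ if $g\ge5$, and take $R=2$ and $J=E$ otherwise.

For (b), note that $n\to\infty$. For each fixed $R$, some set $J$ of $o(n)$ edges meets all cycles of length at most $2R$. Since $R$ is arbitrary, Theorem 3 gives
$$\max_P|H-\beta|=o(n).\tag{13}$$
With (12), this proves the assertion about $\operatorname{pm}(G)$.

Now choose an edge $f$ in each graph of the sequence. We may assume that $\operatorname{pm}(G,f)\le\operatorname{pm}(G)/2$. Let $p$ and $p'$ be the means of the uniform laws on the perfect matchings containing $f$ and avoiding $f$, respectively. Both sets of matchings are nonempty, and
$$H(p)=\log\operatorname{pm}(G,f),\qquad H(p')\ge\log\operatorname{pm}(G)-\log2.$$

The equal mixture of these two laws has probabilities proportional to $\exp(\theta\,\mathbf 1_{f\in M})$ for some $\theta$. It is therefore the maximum entropy law for its mean, and
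$$H\Big(\frac{p+p'}2\Big)=\frac{H(p)+H(p')}2+\log2.$$

For probability vectors $a,b\in\mathbb R^r$, define
$$\tau(a,b)=\Big[\sigma\Big(\frac{a+b}2\Big)-\frac{\sigma(a)+\sigma(b)}2\Big]+\big[\sigma(u)-\sigma(b)\big].$$
Both brackets are nonnegative. The entropy relations above, with (12) and (13), give
$$\sum_v\tau\big(p|_{\delta(v)},\,p'|_{\delta(v)}\big)=o(n).\tag{14}$$

The Hessian of $\sigma$ at $u$ is $-r(r-2)/(r-1)$ times the identity, which is negative definite for $r\ge3$. So $u$ is the unique maximizer of $\sigma$, and $\sigma$ is not affine on any nontrivial segment ending at $u$. It follows that $\tau(a,b)=0$ only when $a=b=u$.

By compactness, for every $\eta>0$ there is a constant $c_{r,\eta}$ such that
$$\sigma(u)-\sigma(a)\le\eta+c_{r,\eta}\,\tau(a,b)\qquad\text{for all }a,b.$$
Summing over the vertices and using (14) gives $\beta(p)\ge\frac n2\log s_r-o(n)$. By (13), the same bound holds for $H(p)=\log\operatorname{pm}(G,f)$. ∎

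## 8. Sharpness and limitations

**The girth error in Theorem 3 is optimal up to the logarithm.** Start with $K_4$ and repeatedly replace a vertex by a triangle, obtaining a Klee graph on $N$ vertices. At $x\equiv1/3$, the cut around each new triangle is tight. So $H(x)$ remains $\log3$, as noted in [16], whereas $\beta(x)=\frac N2\log\frac43$.

Now replace every edge by a path of odd length $\ell$ with weights $\frac13,\frac23,\dots,\frac13$. Neither $H$ nor $\beta$ changes. The new graph has girth $g=3\ell$ and order $n=\Theta(N\ell)$. For large $N$, the difference $\beta-H$ is therefore of order $n/g$.

**Simplicity is needed in Theorem 1.** For every $r$, there are arbitrarily large $r$-graphs with a solitary edge [15]. The bound on the total count also fails. Cygan, Pilipczuk and Škrekovski [5] construct arbitrarily large Klee graphs with at most $2^{n/17}$ perfect matchings. If $3\mid r$, replacing each edge by $r/3$ parallel edges gives an $r$-graph with at most $(0.362\,r)^{n/2}$ perfect matchings, and $0.362<1/e$.

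**What remains open.** The results are asymptotic in the degree or the girth. They do not improve the constant of [11] for arbitrary bridgeless cubic graphs. I also do not know whether the error $\varepsilon_r$ in Theorem 1 can be replaced by $O(\log r/r)$.
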